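\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{propo}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\cqfd}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large A Short Proof of the Levitov-Lesovik Formula\\[1mm] in the Resonant-Level Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

We give a short proof of a result of Bernard and Doyon: in the non-equilibrium steady state of the resonant-level model, the large deviation function of the transferred charge is given by the Levitov-Lesovik formula, whether the charge is measured projectively or by means of a spin. The proof rests on one observation. Electrons that have not yet reached the impurity are exactly thermal, so that the preparation of the steady state, and its disturbance by the first measurement, act through the dot mode alone. The generating function is therefore that of an uncorrelated initial state, multiplied by a $2\times2$ determinant which converges at large time. We need neither to diagonalise the Hamiltonian nor to construct the stationary density matrix. The argument covers complex counting fields and all temperatures, including zero.

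\section{Introduction}

When a quantum dot connects two electronic reservoirs held at different potentials or temperatures, the charge that crosses it during a time $t$ is random. Its statistics depends in principle on how the charge is measured, and two prescriptions are in common use.

Let $Q$ be the charge of the second reservoir, $\Pi_m$ its spectral projectors, $U_t$ the evolution operator and $\rho_0$ the density matrix at time $0$. Projective measurements of $Q$ at times $0$ and $t$ lead to the generating function
\begin{equation}\label{P}
P(\lambda,t)=\sum_{m,m'}e^{i\lambda(m'-m)}\Tr\big(\Pi_{m'}U_t\,\Pi_m\,\rho_0\,\Pi_m\,U_t^\dag\big).
\end{equation}
The spin detector of Levitov and Lesovik \cite{LL} leads instead to
\begin{equation}\label{Phat}
\widehat P(\lambda,t)=\sum_{m,m'}e^{i\lambda(m'-m)}\Tr\big(\Pi_{m'}U_t\,\Pi_m\,\rho_0\,U_t^\dag\big).
\end{equation}
The two differ in a steady state, which does not commute with $Q$. Nevertheless both behave as $e^{tF(\lambda)}$ at large time, where, with $z=e^{i\lambda}$,
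\begin{equation}\label{LL}
F(\lambda)=\int\frac{d\omega}{2\pi}\,\log\Big(1+T\big[n_1(1-n_2)(z-1)+n_2(1-n_1)(z^{-1}-1)\big]\Big).
\end{equation}
This is the Levitov-Lesovik formula. Here $T(\omega)$ is the transmission probability and $n_j(\omega)=(e^{\beta_j(\omega-\mu_j)}+1)^{-1}$ are the occupation numbers of the reservoirs.\footnote{Counting the charge of the first reservoir, as in \cite{BD}, amounts to exchanging the labels $1$ and $2$, that is, to changing the sign of $\lambda$ in (\ref{LL}).}

Most derivations start the counting from uncoupled reservoirs. In that setting Klich \cite{Klich} wrote the generating function as a one-particle determinant, Avron, Bachmann, Graf and Klich \cite{ABGK} justified this for infinitely many fermions, and Abanov and Ivanov \cite{AI} located its zeros. The large-time limit is studied in \cite{Schon}, through Szeg\H{o}'s theorem in \cite{Hassler}, and by rigorous scattering theory in \cite{JOPP,BP}. The steady-state statement, for both (\ref{P}) and (\ref{Phat}), was obtained in the resonant-level model by Bernard and Doyon \cite{BD}. They diagonalise the Hamiltonian, construct Hershfield's density matrix \cite{Hersh}, show that it is reached on local operators, and evaluate in the eigenmodes the multiple commutators of $Q$ with the transferred charge. More recently, Benoist, Bruneau, Jak\v{s}i\'c, Panati and Pillet \cite{BBJPP} compared the two-measurement statistics of entropy production in a steady state with that in an uncoupled state. Their comparison is close in spirit to ours. It relies on the ergodicity of the flow generated by the measured quantity, whereas the flow generated by $Q$ is periodic.

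Our purpose is to reach the result of \cite{BD} by a shorter route. The charge transferred between times $0$ and $t$ involves only the dot and the electrons that arrive during this interval. At time $0$ these electrons have not interacted, and they are still thermal. The whole past of the system is therefore contained in one row and one column of the matrix of two-point functions, and so is the difference between (\ref{P}) and (\ref{Phat}). This perturbation of rank two multiplies the generating function by a $2\times2$ determinant. The other factor is the generating function for uncoupled reservoirs, which we evaluate by combining the identity of \cite{AI} with a standard trace estimate. From the dynamics we need only the solution of one first-order differential equation. The results we quote are general facts on second quantisation and on determinants.

The range of $\lambda$ is left unspecified in \cite{BD}. The derivation there sums the power series of a logarithm, which requires $\lambda$ to be small enough: at zero temperature, with the level inside the bias window, the series diverges for real $\pi/3<|\lambda|\le\pi$. We work in the whole period strip $|\re\lambda|<\pi$, on whose boundary (\ref{LL}) itself can become ambiguous. Throughout this strip we show that the generating functions equal $e^{tF+o(t)}$ times an amplitude with an analytic limit. The logarithm can be taken except at possible isolated zeros of this limit. We show that there are none for real $|\lambda|<\pi/2$, and that for (\ref{P}) there are none on the imaginary axis, which is the axis governing large deviations.

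Section \ref{model} solves the one-particle problem and takes the stationary limit. Section \ref{charges} contains the factorisation and ends with the main result, Proposition \ref{main}. Appendix \ref{traces} proves the trace estimate, and Appendix \ref{facts} states the quoted facts.

\section{The resonant-level model and its stationary regime}\label{model}

\subsection{The model}

The reservoirs are chiral fermions $\psi=(\psi_1,\psi_2)^{\rm T}$ on $[-L,L]$, with periodic boundary conditions and unit velocity. The dot is a single fermionic mode $d$. With $u=(1,1)^{\rm T}/\sqrt2$,
\[
H=-i\int_{-L}^Ldx\,\psi^\dag\partial_x\psi+\tau\big(\psi^\dag(0)u\,d+d^\dag u^\dag\psi(0)\big)+\epsilon\,d^\dag d ,
\]
where $\tau\ne0$ is real and $\psi(0)$ stands for $(\psi(0^+)+\psi(0^-))/2$. This is the point-like impurity for which the formula is derived in \cite{BD}. The Fock space is built on the filled Dirac seas, and $Q$ is the normal-ordered number of fermions $\psi_2$. The linear equations of motion determine $U_t$ up to a phase, which plays no role.

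At a time $t_0<0$ the state is $\rho_d\otimes\rho_{\rm th}$, where $\rho_d$ is any state of the dot and $\rho_{\rm th}$ is the thermal state of the uncoupled reservoirs, with $0<\beta_j\le\infty$. Its evolution up to time $0$ is $\rho_0$. The stationary regime is obtained by taking $L\to\infty$ and then $t_0\to-\infty$; we indicate this limit by a subscript ``stat''.

We write one-particle vectors as $(f,h)$, with $f$ a $\C^2$-valued wave function and $h$ the amplitude on the dot. We set $|d\ket=(0,1)$ and denote by $q$ the projector onto the second reservoir, so that $q|d\ket=0$. If $\Psi(\varphi)$ annihilates the mode $\varphi$, the two-point operator $G$ of a state $\rho$ is defined by $\Tr(\rho\,\Psi^\dag(\varphi)\Psi(\varphi'))=\bra\varphi'|G|\varphi\ket$. It satisfies $0\le G\le1$.

Since the total number of fermions is conserved, only the diagonal part of $\rho_d$ contributes to (\ref{P}) and (\ref{Phat}), and we take $\rho_d$ diagonal. The state then obeys Wick's theorem at all times. Its initial two-point operator is $n^L+\nu|d\ket\bra d|$, where $0\le\nu\le1$ and $n^L$ multiplies the plane waves of energy $\omega\in\frac\pi L\mathbb{Z}$ by
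\[
n(\omega)={\rm diag}\big(n_1(\omega),n_2(\omega)\big).
\]

\subsection{The one-particle evolution}

We label the part of the wave that is at position $x$ at time $t$ by $y=t-x$, its time of passage at the dot. A plane wave of energy $\omega$ reads $e^{-i\omega y}$. This labelling absorbs the free motion, which commutes with $Q$ and with the initial state.

During a time interval $[t_1,t_2]$ shorter than $2L$, only the labels $y\in[t_1,t_2]$ pass the dot, each of them once. The Schr\"odinger equation gives the jump of the wave at the origin and the motion of the dot amplitude:
\[
f^{\rm out}(y)=f(y)-i\tau h(y)u,\qquad i\dot h(y)=\epsilon h(y)+\tfrac\tau2\, u^\dag\big(f(y)+f^{\rm out}(y)\big).
\]
Hence $\dot h=-bh-i\tau u^\dag f$ with $b=\tau^2/2+i\epsilon$, and
\begin{equation}\label{sol}
h(y)=e^{-b(y-t_1)}h(t_1)-i\tau\int_{t_1}^ydy'\,e^{-b(y-y')}u^\dag f(y').
\end{equation}
This is the familiar input-output solution \cite{GC}, also used in \cite{BD}. The unitary evolution $s_{t_2,t_1}$ replaces $h(t_1)$ by $h(t_2)$, replaces $f$ by $f^{\rm out}$ on $[t_1,t_2]$, and leaves $f$ unchanged elsewhere. It does not depend on $L$, so we may also view it as acting on $\cH=L^2(\R;\C^2)\oplus\C$. By (\ref{sol}), $s_{t_2,t_1}-1$ is Hilbert-Schmidt.

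Let $E_t$ be the projector onto the labels $y\in[0,t]$, and let a matrix function of $\omega$ act on plane waves by multiplication. Both are taken to vanish on $|d\ket$. The one-particle counterpart of $Q(t)=U_t^\dag QU_t$ is the projector $q_t=s_{t,0}^\dag\, q\,s_{t,0}$. By (\ref{sol}),
\begin{equation}\label{qt}
q_t=(1+J_t)^\dag q\,(1+J_t),\qquad J_t=E_t(S-1)E_t+E_t|j\ket\bra d| ,
\end{equation}
where $j(y)=-i\tau e^{-by}\Theta(y)u$ is a unit vector, $\Theta$ is the step function, and
\[
S(\omega)=1-\frac{\tau^2}{b-i\omega}\,uu^\dag
\]
is the unitary scattering matrix. The transmission probability is
\begin{equation}\label{T}
T(\omega)=|S_{21}(\omega)|^2=\frac{\tau^4/4}{\tau^4/4+(\omega-\epsilon)^2}.
\end{equation}

\subsection{The stationary limit}

The operator $\delta_t=q_t-q$ is supported in the range $\cH_t$ of $E_t+|d\ket\bra d|$. We therefore need the state only on this subspace.

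\begin{propo}\label{state}
For $2L>t-t_0$, the two-point operator of $\rho_0$, compressed to $\cH_t$, is the sum of $E_tn^LE_t$ and of an operator of rank at most two. As $L\to\infty$ and then $t_0\to-\infty$, the first term converges strongly to $N_t=E_tnE_t$, and the second converges in trace norm to
\begin{equation}\label{B}
B_t=E_tn|g\ket\bra d|+|d\ket\bra g|nE_t+\bra g|n|g\ket\,|d\ket\bra d| ,
\end{equation}
where $g(y)=i\tau e^{\bar by}\Theta(-y)u$. In particular $0\le N_t+B_t\le1$.
\end{propo}

\pf The two-point operator is $s(n^L+\nu|d\ket\bra d|)s^\dag$ with $s=s_{0,t_0}$. The labels in $[0,t]$ have not yet met the dot, so $s^\dag E_t=E_t$. By (\ref{sol}), $s^\dag|d\ket=|g_0\ket+e^{\bar bt_0}|d\ket$, where $g_0$ is the restriction of $g$ to $[t_0,0]$. The compression is thus
\[
E_tn^LE_t+E_tn^L|g_0\ket\bra d|+|d\ket\bra g_0|n^LE_t+\big(\bra g_0|n^L|g_0\ket+\nu e^{\tau^2t_0}\big)|d\ket\bra d| .
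\]
For smooth $f$ supported in $(t_0,t)$, the Fourier series of $n^Lf$ is a Riemann sum for the Fourier integral of $nf$, and it converges uniformly on $[t_0,t]$. As $\|n^L\|\le1$, the compression of $n^L$ to this interval converges strongly to that of $n$. Finally, $g_0\to g$ in norm as $t_0\to-\infty$. \cqfd

Two properties will be used below. First, $N_t$ commutes with $q$. Second, $q_t$, $N_t$ and $B_t$ depend on $t$ only through $E_t$, which converges strongly as $t\to\infty$. Hence $q_t$ and $N_t$ have strong limits $q_\infty$ and $N_\infty$, lying between $0$ and $1$, and $B_t$ converges in trace norm.

\section{Charge statistics and the Levitov-Lesovik formula}\label{charges}

\subsection{The generating functions as determinants}

As in \cite{EHM,BD}, we treat all prescriptions at once by introducing
\begin{equation}\label{chi}
\chi(\lambda,\alpha,t)=\Tr\big(\rho_0\,e^{-i(\lambda/2+\alpha)Q}\,e^{i\lambda Q(t)}\,e^{-i(\lambda/2-\alpha)Q}\big).
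\end{equation}
The spectrum of $Q$ being integer, $\sum_m\Pi_m\rho_0\Pi_m$ is the average over $\alpha$ of $e^{i\alpha Q}\rho_0e^{-i\alpha Q}$. Therefore
\begin{equation}\label{Pchi}
P(\lambda,t)=\int_0^{2\pi}\frac{d\alpha}{2\pi}\,\chi(\lambda,\alpha,t),\qquad \widehat P(\lambda,t)=\chi(\lambda,-\lambda/2,t).
\end{equation}
We also include the symmetric ordering $\widetilde P(\lambda,t)=\chi(\lambda,0,t)$, which is the form used for the spin detector in Section 3 of \cite{BD}.

Write $z^A$ for $e^{i\lambda A}$. Since $q$ and $q_t$ are projectors,
\[
z^{-q/2}z^{q_t}z^{-q/2}=1+K_t,\qquad K_t=(z-1)\,z^{-q/2}\delta_t\,z^{-q/2}.
\]
For a point-like impurity we only know that $\delta_t$ is Hilbert-Schmidt, so the term of first order in a determinant needs a definition. Let $A^{\rm D}=qAq+(1-q)A(1-q)$ be the block-diagonal part of an operator $A$. The relation $q_t^2=q_t$ reads $\delta_t=q\delta_t+\delta_tq+\delta_t^2$. Multiplying it on the left by $q$ and by $1-q$, we get
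\begin{equation}\label{diag}
\delta_t^{\rm D}=(1-2q)\,\delta_t^2 ,
\end{equation}
which is trace class. Whenever $A$ is Hilbert-Schmidt and $A^{\rm D}$ is trace class, we set
\[
\Det(1+A)=e^{\tr A^{\rm D}}\det\big((1+A)e^{-A}\big).
\]
This is the ordinary determinant if $A$ is trace class. Its properties are listed in Appendix \ref{facts}(c). We denote the trace and Hilbert-Schmidt norms by $\|\cdot\|_1$ and $\|\cdot\|_2$.

\begin{propo}\label{determinant}
The stationary limit of $\chi$ exists. With $B_t^\alpha=e^{i\alpha q}B_te^{-i\alpha q}$, it is
\begin{equation}\label{det}
\chi_{\rm stat}(\lambda,\alpha,t)=\Det\big(1+(N_t+B_t^\alpha)K_t\big).
\end{equation}
\end{propo}

\pf Let $\lambda,\alpha$ be real, fix $L$ and $t_0$ with $2L>t-t_0$, and let $G$ be the two-point operator of $\rho_0$ compressed to $\cH_t$. We claim that
\begin{equation}\label{detL}
\chi=\Det\big(1+e^{i\alpha q}Ge^{-i\alpha q}K_t\big).
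\end{equation}
Write $s_{t,0}=e^{i\kappa}$, with $\kappa$ self-adjoint, Hilbert-Schmidt and supported in $\cH_t$. Keeping $\rho_0$ fixed, truncate the spectral decomposition of $\kappa$ to finitely many terms. Then (\ref{detL}) is the trace formula of Appendix \ref{facts}(a). When the truncation is removed, the left-hand side converges by Appendix \ref{facts}(b). On the right-hand side, $K_t$ converges in Hilbert-Schmidt norm and, by (\ref{diag}), $K_t^{\rm D}$ converges in trace norm. As $G$ is block-diagonal up to an operator of finite rank, the determinant converges. This proves (\ref{detL}).

A bounded, strongly convergent sequence, multiplied on the right by a fixed Hilbert-Schmidt or trace-class operator, converges in the corresponding norm. Proposition \ref{state} therefore turns (\ref{detL}) into (\ref{det}). \cqfd

Since $|\chi|\le1$, the limit commutes with the integral in (\ref{Pchi}). The right-hand side of (\ref{det}) is entire in $(\lambda,\alpha)$, and it continues the generating functions to complex arguments.

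\subsection{Factorising out the dot}

Let $\Sigma$ be the strip $|\re\lambda|<\pi$, and set
\[
D_t(\lambda)=\Det(1+N_tK_t).
\]
This is the generating function for an empty dot connected to the reservoirs at time $0$. It does not involve $\alpha$.

\begin{propo}\label{factor}
The function $D_t$ has no zero in $\Sigma$, and
\[
\chi_{\rm stat}(\lambda,\alpha,t)=C_t(\lambda,\alpha)\,D_t(\lambda).
\]
As $t\to\infty$, $C_t$ converges locally uniformly on $\Sigma\times\C$ to an analytic function $C$, with $C(0,\alpha)=1$.
\end{propo}

\pf Let $0<t\le\infty$. Because $N_t$ commutes with $q$, we have the identity of Abanov and Ivanov \cite{AI},
\begin{equation}\label{AI}
1+\sqrt{N_t}\,K_t\sqrt{N_t}=z^{-q/2}\big(1+(z-1)X_t\big)z^{-q/2},
\end{equation}
where
\[
X_t=q+\sqrt{N_t}\,\delta_t\sqrt{N_t}=(1-N_t)\,q+\sqrt{N_t}\,q_t\sqrt{N_t}.
\]
The last expression shows that $0\le X_t\le1$. Thus $1+(z-1)X_t$ is a normal operator with spectrum in the segment from $1$ to $z$, and this segment avoids $0$ for $\lambda\in\Sigma$. Now for any $G\ge0$,
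\begin{equation}\label{push}
(1+GK)^{-1}=1-\sqrt G\,\big(1+\sqrt GK\sqrt G\big)^{-1}\sqrt G\,K
\end{equation}
whenever the inverse on the right exists. Hence $R_t=(1+N_tK_t)^{-1}$ exists and is bounded, uniformly in $t$ and locally uniformly in $\lambda$. In particular $D_t\neq0$.

From $1+(N_t+B_t^\alpha)K_t=(1+B_t^\alpha K_tR_t)(1+N_tK_t)$ we obtain the factorisation, with
\begin{equation}\label{Ct}
C_t(\lambda,\alpha)=\det\big(1+K_tR_tB_t^\alpha\big).
\end{equation}
This is a $2\times2$ determinant, since $B_t$ has rank at most two. As $t\to\infty$, $K_t$ converges strongly, and so does $R_t$, because $R_t-R_\infty=R_t(N_\infty K_\infty-N_tK_t)R_\infty$. Hence $K_tR_tB_t^\alpha$ converges in trace norm, and $C_t$ converges. The functions $C_t$ are analytic and locally bounded uniformly in $t$, so the convergence is locally uniform. At $\lambda=0$ we have $K_t=0$ and $C_t=1$. \cqfd

\subsection{The extensive factor at large $t$}

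Let $F_t=t^{-1}\log D_t$, with the analytic determination on $\Sigma$ that vanishes at $\lambda=0$.

\begin{propo}\label{bulk}
As $t\to\infty$, $F_t$ converges locally uniformly on $\Sigma$ to the function (\ref{LL}), taken with the principal logarithm and with $T$ given by (\ref{T}).
\end{propo}

\pf Appendix \ref{traces} shows that, to leading order in $t$, traces can be computed by replacing each operator by a $2\times2$ matrix function of $\omega$, its symbol. By (\ref{qt}), $J_t$ has symbol $S-1$. Hence $\delta_t$ and $A_t=N_tK_t$ have symbols
\[
\hat\delta=S^\dag qS-q,\qquad a=(z-1)\,n\,z^{-q/2}\hat\delta\,z^{-q/2},
\]
where now $q={\rm diag}(0,1)$. The matrix $S^\dag qS$ is a rank-one projector with diagonal $(T,1-T)$, so $\hat\delta$ has diagonal $(T,-T)$ and determinant $-T$. Therefore
\[
\det(1+a)=1+\tr a+\det a=1+T(z-1)\Big(n_1-\frac{n_2}z\Big)-T\,\frac{(z-1)^2}z\,n_1n_2 ,
\]
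which is the quantity under the logarithm in (\ref{LL}). By the matrix version of (\ref{AI}), it also equals $z^{-1}$ times the product of two points of the segment from $1$ to $z$. It is thus bounded away from $0$, with phase at most $|\re\lambda|$ in absolute value. It is also $1+O(\omega^{-2})$, so that $F$ is analytic on $\Sigma$.

Suppose first that $|\lambda|$ is so small that $\|A_t\|\le\frac12$ and $\|a(\omega)\|\le\frac12$ for all $t$ and $\omega$. Then
\[
\log D_t=\tr A_t^{\rm D}+\sum_{k\ge2}\frac{(-1)^{k-1}}k\tr A_t^k .
\]
By (\ref{szego}), $t^{-1}\tr A_t^k\to\int\frac{d\omega}{2\pi}\tr a^k$ for $k\ge2$. By (\ref{diag}), $A_t^{\rm D}=(z-1)N_tz^{-q}(1-2q)\delta_t^2$, so (\ref{szego}) applies to the first term as well. Since $\hat\delta$ also satisfies (\ref{diag}), it gives $t^{-1}\tr A_t^{\rm D}\to\int\frac{d\omega}{2\pi}\tr a$. Moreover $\|\delta_t\|_2^2=O(t)$, whence
\begin{equation}\label{bound}
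\|A_t^{\rm D}\|_1+\|A_t\|_2^2=O(t),
\end{equation}
locally uniformly in $\lambda\in\C$. As $|\tr A_t^k|\le2^{2-k}\|A_t\|_2^2$, we may take the limit term by term, and $F_t\to\int\frac{d\omega}{2\pi}\log\det(1+a)=F$.

We extend this to $\Sigma$ by the argument of Yang and Lee \cite{YL}. By (\ref{bound}), $|D_t|\le e^{O(t)}$, so the analytic functions $e^{F_t}$ are locally bounded on $\Sigma$, uniformly for large $t$. They converge to $e^F$ near $0$, hence locally uniformly on $\Sigma$ by Vitali's theorem. Their logarithmic derivatives then converge to $F'$, and $F_t(0)=F(0)=0$. \cqfd

\subsection{The Levitov-Lesovik formula}

We can now state the main result.

\begin{propo}\label{main}
Let ${\cal P}$ be any of $P_{\rm stat}$, $\widehat P_{\rm stat}$ and $\widetilde P_{\rm stat}$, and let $F$ be given by (\ref{LL}) and (\ref{T}).
\begin{enumerate}
\item[(i)] There is an analytic function $c$ on $\Sigma$, with $c(0)=1$, such that
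\[
{\cal P}(\lambda,t)=\big(c(\lambda)+o(1)\big)\,e^{tF(\lambda)+o(t)}
\]
locally uniformly on $\Sigma$. Consequently
\begin{equation}\label{limit}
\lim_{t\to\infty}t^{-1}\log{\cal P}(\lambda,t)=F(\lambda)
\end{equation}
everywhere in $\Sigma$, except possibly at the isolated zeros of $c$. The convergence is uniform near $\lambda=0$, so that $F$ generates all the large-time cumulants.
\item[(ii)] The function $c$ has no zero on the real interval $(-\pi/2,\pi/2)$. For $P_{\rm stat}$ and $\widetilde P_{\rm stat}$ it has no zero on the imaginary axis either.
\end{enumerate}
\end{propo}
In (\ref{limit}) the logarithm is continued from $\lambda=0$ along any fixed path in $\Sigma$ that avoids the zeros of $c$.
\medskip

\pf Part (i) follows from (\ref{Pchi}) and Propositions \ref{factor} and \ref{bulk}. In the three cases, $c(\lambda)$ is respectively $\int_0^{2\pi}\frac{d\alpha}{2\pi}C(\lambda,\alpha)$, $C(\lambda,-\lambda/2)$ and $C(\lambda,0)$.

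For part (ii), let $\alpha$ be real and let $\lambda$ lie in $\Lambda=(-\pi/2,\pi/2)\cup i\R$. Put $W=1+K_t$. If $\lambda$ is imaginary, $W=z^{-q/2}z^{q_t}z^{-q/2}\ge e^{-|\lambda|}$. If $\lambda$ is real, $W$ is unitary and $\|K_t\|\le|z-1|$, so that $\re W=1-\frac12K_t^\dag K_t\ge\cos\lambda$. In both cases $\re W\ge\eta$, with $0<\eta\le1$ independent of $t$. The operator $G=N_t+B_t^\alpha$ lies between $0$ and $1$, hence
\[
\re\big(1+\sqrt GK_t\sqrt G\big)=1-G+\sqrt G\,(\re W)\sqrt G\ge\eta .
\]
By (\ref{push}), $(1+GK_t)^{-1}$ is bounded uniformly in $t$. The same is then true of
\[
1/C_t=\det\big(1-B_t^\alpha K_t(1+GK_t)^{-1}\big),
\]
so that $C(\lambda,\alpha)\ne0$. This settles the cases of $\widehat P_{\rm stat}$ and $\widetilde P_{\rm stat}$.

It remains to exclude a cancellation in the average over $\alpha$. By (\ref{B}), $\alpha$ enters $B_t^\alpha$ through two rank-one terms, with coefficients $e^{i\alpha}$ and $e^{-i\alpha}$. The determinant (\ref{Ct}) is affine in each of these coefficients. Hence $C(\lambda,\alpha)=c(\lambda)+c_+(\lambda)e^{i\alpha}+c_-(\lambda)e^{-i\alpha}$, where $c$ is the average. The closed curve $\alpha\mapsto C(\lambda,\alpha)$ avoids $0$ for all $\lambda$ in the connected set $\Lambda$, and it is constant at $\lambda=0$, so its winding number is zero. If $c(\lambda)$ vanished, we would have $C(\lambda,\alpha+\pi)=-C(\lambda,\alpha)$, and the winding number would be odd. \cqfd

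\section{Conclusion}

In the resonant-level model, the steady state and the choice of measurement affect the counting statistics only through the $2\times2$ determinant (\ref{Ct}). This is why the prescriptions (\ref{P}) and (\ref{Phat}) have the same large deviation function, and why it can be computed as if the dot had been connected when the counting began. For the projective measurement, (\ref{limit}) holds on the whole imaginary axis with a smooth limit, so the G\"artner-Ellis theorem gives a full large deviation principle for the transferred charge. We have not estimated the rate of convergence, and we do not know whether $c$ ever vanishes for real $\pi/2\le|\lambda|<\pi$. If it does, (\ref{limit}) still determines $F$ at such points by continuity.

\appendix

\section{Large-$t$ behaviour of traces}\label{traces}

The following is the continuous form of a classical argument for Toeplitz matrices \cite{Gray}. Let $a,a'$ be bounded, square-integrable $2\times2$ matrix functions of $\omega$. The operator $a$ has kernel $\check a(y-y')$, where $\check a(y)=\int\frac{d\omega}{2\pi}a(\omega)e^{-i\omega y}$. Plancherel's theorem gives
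\begin{equation}\label{planch}
\tr\big(aE_t\cdot E_ta'\big)=t\int\frac{d\omega}{2\pi}\tr(aa'),
\end{equation}
and shows that $aE_t$ and $E_ta'$ have Hilbert-Schmidt norms $O(\sqrt t)$. The kernel of $[a,E_t]$ is $\pm\check a(y-y')$ when exactly one of $y,y'$ lies in $[0,t]$, and zero otherwise. By dominated convergence,
\begin{equation}\label{comm}
\big\|[a,E_t]\big\|_2^2=2\int dy\,\min(|y|,t)\,\|\check a(y)\|_2^2=o(t).
\end{equation}

Write $\approx$ for equality up to $o(\sqrt t)$ in Hilbert-Schmidt norm. We say that a uniformly bounded family $A_t$ has \emph{symbol} $a$ if $A_t\approx E_ta$. By (\ref{comm}) this is equivalent to $A_t\approx aE_t$. The symbol is therefore unchanged if $A_t$ is multiplied on either side by $E_t$, or if a term of bounded rank and norm is added. Symbols are also compatible with sums, with adjoints, and with multiplication on either side by a bounded matrix function of $\omega$. If $A'_t$ has symbol $a'$, then $A_tA_t'\approx E_ta\,a'E_t\approx E_t\,aa'$, so that symbols multiply. Finally, (\ref{planch}) and the Cauchy-Schwarz inequality give
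\begin{equation}\label{szego}
\lim_{t\to\infty}t^{-1}\tr(A_tA_t')=\int\frac{d\omega}{2\pi}\tr(aa').
\end{equation}

\section{Second quantisation and determinants}\label{facts}

\noindent(a) \emph{Trace formula} (\cite{Klich}; \cite{ABGK}, Section 4.3). For $W-1$ of finite rank, let $\Gamma(W)$ be the exponential of the fermion bilinear with kernel $W-1$, with all creation operators placed on the left. Then $\Gamma(W)\Psi^\dag(\varphi)=\Psi^\dag(W\varphi)\Gamma(W)$ and $\Gamma(W)\Gamma(W')=\Gamma(WW')$. In a state that obeys Wick's theorem, conserves the fermion number and has two-point operator $G$, the average of $\Gamma(W)$ is $\det(1+G(W-1))$. Directly from the definition, $e^{i\alpha Q}\Gamma(W)e^{-i\alpha Q}=\Gamma(e^{i\alpha q}We^{-i\alpha q})$.

\medskip
\noindent(b) \emph{Continuity} (\cite{Araki}, Theorem 6.10; recalled in \cite{ABGK}, Section 4.3). If $\kappa$ is self-adjoint and Hilbert-Schmidt, the map $\Psi^\dag(\varphi)\mapsto\Psi^\dag(e^{i\kappa}\varphi)$ is implemented on the Fock space by a unitary operator, unique up to a phase. If $\kappa_k\to\kappa$ in Hilbert-Schmidt norm, the phases can be chosen so that these unitaries converge strongly to the one implementing $e^{i\kappa}$.

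\medskip
\noindent(c) \emph{Regularised determinant} (\cite{Simon}, Chapter 9). The function $\det_2(1+A)=\det((1+A)e^{-A})$ is analytic on Hilbert-Schmidt operators. It vanishes exactly when $1+A$ is not invertible, and its modulus is at most $e^{\|A\|_2^2/2}$. For $\|A\|<1$ its logarithm is $\sum_{k\ge2}(-1)^{k-1}\tr A^k/k$. It satisfies
\[
{\det}_2\big((1+M)(1+A)\big)={\det}_2(1+M)\,{\det}_2(1+A)\,e^{-\tr MA}.
\]
It follows that $\Det(1+A)=e^{\tr A^{\rm D}}\det_2(1+A)$ is analytic for the norm $\|A\|_2+\|A^{\rm D}\|_1$, has the same zeros, and has modulus at most $\exp(\|A^{\rm D}\|_1+\frac12\|A\|_2^2)$. For $M$ of finite rank, $\Det((1+M)(1+A))=\det(1+M)\Det(1+A)$.

\begin{thebibliography}{99}

\bibitem{LL} L.~S. Levitov and G.~B. Lesovik, JETP Lett. {\bf 58} (1993) 230; L.~S. Levitov, H. Lee and G.~B. Lesovik, J. Math. Phys. {\bf 37} (1996) 4845.

\bibitem{BD} D. Bernard and B. Doyon, \emph{Full counting statistics in the resonant-level model}, J. Math. Phys. {\bf 53} (2012) 122302, arXiv:1105.1695.

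\bibitem{Klich} I. Klich, \emph{Full counting statistics: an elementary derivation of Levitov's formula}, in Quantum Noise in Mesoscopic Physics (2003), arXiv:cond-mat/0209642.

\bibitem{ABGK} J.~E. Avron, S. Bachmann, G.~M. Graf and I. Klich, \emph{Fredholm determinants and the statistics of charge transport}, Commun. Math. Phys. {\bf 280} (2008) 807, arXiv:0705.0099.

\bibitem{AI} A.~G. Abanov and D.~A. Ivanov, \emph{Factorization of quantum charge transport for non-interacting fermions}, Phys. Rev. B {\bf 79} (2009) 205315, arXiv:0902.4151.

\bibitem{Schon} K. Sch\"onhammer, Phys. Rev. B {\bf 75} (2007) 205329, arXiv:cond-mat/0701620.

\bibitem{Hassler} F. Hassler et al., \emph{Wave-packet formalism of full counting statistics}, Phys. Rev. B {\bf 78} (2008) 165330, arXiv:0802.0143.

\bibitem{JOPP} V. Jak\v{s}i\'c, Y. Ogata, Y. Pautrat and C.-A. Pillet, \emph{Entropic fluctuations in quantum statistical mechanics. An introduction}, arXiv:1106.3786.

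\bibitem{BP} R. Ben S\^aad and C.-A. Pillet, \emph{A geometric approach to the Landauer-B\"uttiker formula}, arXiv:1402.1480.

\bibitem{Hersh} S. Hershfield, Phys. Rev. Lett. {\bf 70} (1993) 2134.

\bibitem{BBJPP} T. Benoist, L. Bruneau, V. Jak\v{s}i\'c, A. Panati and C.-A. Pillet, \emph{A note on two-times measurement entropy production and modular theory}, Lett. Math. Phys. {\bf 114} (2024) 32, arXiv:2310.10582; \emph{Entropic fluctuations in statistical mechanics II. Quantum dynamical systems}, arXiv:2409.15485.

\bibitem{GC} C.~W. Gardiner and M.~J. Collett, Phys. Rev. A {\bf 31} (1985) 3761.

\bibitem{EHM} M. Esposito, U. Harbola and S. Mukamel, Rev. Mod. Phys. {\bf 81} (2009) 1665, arXiv:0811.3717.

\bibitem{YL} C.~N. Yang and T.~D. Lee, Phys. Rev. {\bf 87} (1952) 404.

\bibitem{Gray} R.~M. Gray, \emph{Toeplitz and circulant matrices: a review}, Found. Trends Commun. Inf. Theory {\bf 2} (2006) 155.

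\bibitem{Araki} H. Araki, \emph{Bogoliubov automorphisms and Fock representations of canonical anticommutation relations}, Contemp. Math. {\bf 62} (1987) 23.

\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd edition, American Mathematical Society (2005).

\end{thebibliography}

\end{document}
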